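\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\SDRTE}{\textsf{SDRTE}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\ite}[3]{{#1}\,?\,{#2}:{#3}}
\newcommand{\kstar}[3]{[#2,#3]^{#1\star}}
\newcommand{\krstar}[3]{[#2,#3]_r^{#1\star}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}

\title{A Short Proof that SD-Regular Transducer Expressions\\ Capture Aperiodic Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

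\begin{document}
\maketitle

\begin{abstract}
Dartois, Gastin and Krishna proved that aperiodic deterministic two-way transducers define the same functions as SD-regular transducer expressions (\SDRTE s). We give a shorter proof. The hard direction, from transducers to expressions, becomes one induction on products of labelled diagrams. If all diagrams in a product consist of straight arcs, the product is a chained Kleene star. Otherwise, aperiodicity forces one of them to factor through a smaller interface, and we cut the product there. The argument needs no structure theorem for monoids, no stabilising expressions and no case analysis of runs. It also shows that chains of length at most twice the number of states are enough.
\end{abstract}

\section{Introduction}

Sch\"utzenberger described the aperiodic languages by two kinds of expressions. Star-free expressions use complement in place of the Kleene star~\cite{Sch65}. SD-regular expressions keep the star, but apply it only to prefix codes of bounded synchronisation delay~\cite{Sch75}. For word functions, the counterpart of an aperiodic language is a function computed by an aperiodic deterministic two-way transducer (2DFT)~\cite{CD15}. Dartois, Gastin and Krishna extended the second description to these functions, by restricting the combinators known for regular functions~\cite{AFR14,BR18,DGK18}.

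\begin{theorem}[\cite{DGK21}]\label{thm:main}
(1) Every \SDRTE{} can be effectively translated into an equivalent aperiodic 2DFT.
(2) Every aperiodic 2DFT can be effectively translated into an equivalent \SDRTE.
\end{theorem}

\noindent\textbf{Our Contribution.}
We give a simpler proof of Theorem~\ref{thm:main}. The difficulty lies in~(2), which is proved in~\cite{DGK21} in four stages. A structure theorem for aperiodic monoids, together with marked substitutions, yields unambiguous and ``stabilising'' SD-regular expressions. Four lemmas describe the runs on a stabilising code. An induction on the expressions then treats four kinds of runs, for concatenation and again for the star. Finally, quotients of \SDRTE s remove the endmarkers. We replace these stages by one induction, Proposition~\ref{prop:star}, which uses only elementary closure properties of aperiodic languages.

\medskip\noindent\textbf{Shrinking the Interface.}
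The behaviour of a 2DFT on a word is a diagram whose arcs are partial runs, labelled by their outputs. The diagram of a word is the product of the diagrams of its letters. When all arcs are straight, a label of such a product is a concatenation taken from left to right or from right to left. These are the two Kleene stars of an \SDRTE. Any other diagram $d$ of an aperiodic machine factors as $d'd''$ through fewer states. We regroup
\[
\cdots d_1\,e\,d_2\cdots \;=\;\cdots d_1'\,(d_1''\,e\,d_2')\,d_2''\cdots
\]
and continue with the smaller diagrams $d_1''ed_2'$. The new diagram borrows $d_1''$ from the preceding block, so each regrouping lengthens the chain of the star by one.

For~(1) we keep the outline of~\cite{DGK21}: mark the input, then run a machine on the marked factors. Only one machine needs a real proof of aperiodicity. The original proof relies on closure of aperiodic 2DFTs under composition. We use only the special case, due to Carton and Dartois, in which the first machine is one-way.

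\medskip\noindent\textbf{Related Work.}
The induction is modelled on Wilke's translation of counter-free automata into temporal logic~\cite{Wil99}, which cuts a word at a letter that is not a permutation and continues on the image of that letter. The local divisor technique is an algebraic relative, and Diekert and Kufleitner used it to reprove Sch\"utzenberger's SD theorem~\cite{DK15}. The new point here is to carry out such an induction on two-way behaviours together with their outputs.

Behaviours of two-way automata go back to Shepherdson and Birget~\cite{She59,Bir89}, and their categorical form to Hines~\cite{Hin03}. Attaching an expression to each component of a behaviour is the method of~\cite{AFR14,BR18,DGK18}. The closest precedent we know for our splitting step is due to Nguy\~{\^e}n, No\^us and Pradic~\cite{NNP23}. They separate the returning arcs of a behaviour from its crossing arcs and regroup its powers, in order to show that planar behaviours are aperiodic. The list functions of~\cite{BDK18} give another description of aperiodic functions, but it relies on composition, which \SDRTE s lack. We know of no proof of Theorem~\ref{thm:main} other than the one in~\cite{DGK21}.

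\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} recalls codes and transducers. Section~\ref{sec:comb} recalls \SDRTE s and extends them to diagrams. Section~\ref{sec:equiv} proves both directions of the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Aperiodic languages and codes}

A finite monoid is \emph{aperiodic} if the powers of each element are eventually constant. A language is \emph{aperiodic} if such a monoid recognises it, or equivalently if its minimal automaton has an aperiodic transition monoid. Aperiodic languages include the finite ones and are effectively closed under Boolean operations, concatenation, quotients and reversal~\cite{Sch65}.

A \emph{prefix code} is a language $L\subseteq\Sigma^+$ in which no word is a proper prefix of another. Every word of $L^*$ factors uniquely into words of $L$, called its \emph{blocks}. If $u,uv\in L^*$, then $v\in L^*$, and the blocks of $uv$ are those of $u$ followed by those of $v$. The code has \emph{synchronisation delay} $d\geq1$ if $uvw\in L^*$ and $v\in L^d$ imply $uv\in L^*$. An \emph{SD-code} is an aperiodic prefix code that has some synchronisation delay. The next lemma is standard~\cite{Sch75,DK15,PZ19}.

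\begin{lemma}\label{lem:codes}
Let $L$ be an SD-code. Then $L^*$ is aperiodic. If $L=A\uplus B$ with $B$ aperiodic, then $A^*$ is aperiodic and $K=A^*B$ is an SD-code.
\end{lemma}

\begin{proof}
Let $d$ be a delay of $L$ and $V=\Sigma^+\setminus L\Sigma^*$. As $L$ is a prefix code, the complement of $L^*$ is $L^*V$. By the delay property, no word of $\Sigma^*L^dV$ is in $L^*$. So the complement of $L^*$ equals $(L^{<d}\cup\Sigma^*L^d)V$, which is aperiodic.

Hence $A^*=L^*\setminus L^*BL^*$ and $K$ are aperiodic. A word of $K$ has exactly one block in $B$, its last one, so $K$ is a prefix code. Let $uvw\in K^*$ with $v\in K^{d+1}\subseteq L^dL^*B$. The delay of $L$ gives $uv\in L^*B=K^+$. Thus $K$ has delay $d+1$.
\end{proof}

\subsection{Two-way transducers}

A \emph{2DFT} $\A=(Q,\Sigma,\Gamma,\delta,\gamma,q_0,F)$ reads $\lend w\rend$, where $w\in\Sigma^*$. If $\delta(p,a)=(q,e)$ with $e\in\{-1,+1\}$, then in state $p$ on the symbol $a$ it outputs $\gamma(p,a)\in\Gamma^*$, enters $q$ and moves by $e$. The function $\delta$ is partial. Transitions on $\lend$ move right, transitions on $\rend$ move left, and states of $F$ have no transition on $\rend$. The machine starts on $\lend$ in state $q_0$ and accepts when it reaches $\rend$ in a state of $F$. It computes the partial function sending an accepted word to the concatenation of the outputs. It is \emph{one-way} if it never moves left.

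\paragraph{Transition monoid.}
Start $\A$ in state $p$ on the first or last letter of $w\in\Sigma^+$, and suppose that it leaves $w$ in state $q$. The states $p,q$ and the sides of entry and exit form a \emph{step} of $w$. The step is \emph{returning} if the two sides are equal, and \emph{crossing} otherwise. Let $\varphi(w)$ be the set of steps of $w$. With $\varphi(\varepsilon)$ as unit, these sets form the \emph{transition monoid} $\varphi(\Sigma^*)$, which recognises the domain of $\A$. If this monoid is aperiodic, we call $\A$, and the function it computes, \emph{aperiodic}.

A returning step of $v^n$ is also one of $v^{n+1}$, so returning steps are eventually constant in $n$. To prove aperiodicity it is therefore enough to check that, for each $v$, the crossing steps of $v^n$ are eventually constant.

\begin{remark}
In~\cite{DGK21} the transition monoid also includes words containing endmarkers. Any aperiodic 2DFT can be made aperiodic in that stronger sense. Add a fresh initial state for the first transition, and store the direction of the last move in all other states. In these states, allow transitions on $\lend$ only after a left move, and on $\rend$ only after a right move. The function is unchanged, and the new steps of a word in $\Sigma^+$ are determined by the old ones. No run can now pass over an endmarker lying strictly inside a word. So if $v$ contains an endmarker, $v^n$ has no crossing step for $n\geq3$.
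\end{remark}

The following result is used only for direction~(1).

\begin{theorem}[Carton and Dartois {\cite[Section 4]{CD15}}]\label{thm:CD}
Given an aperiodic one-way transducer computing $s$ and an aperiodic 2DFT computing $f$, one can construct an aperiodic 2DFT computing $f\circ s$.
\end{theorem}

The machines of~\cite{CD15} may also leave the head in place. Such moves can be merged into the next real move or, just before acceptance on $\rend$, replaced by a move left and a move back. This preserves aperiodicity.

\section{Combinator expressions}\label{sec:comb}

\subsection{SD-regular transducer expressions}

An \SDRTE{} denotes a partial function from $\Sigma^*$ to $\Gamma^*$. The atoms are the nowhere defined function $\bot$ and the total constant functions $v\in\Gamma^*$. The combinators are the following, where a value is defined only if all terms in its formula are.
\begin{itemize}
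\item \emph{If-then-else.} For $U$ aperiodic, $\ite{U}{f}{g}$ equals $f$ on $U$ and $g$ outside $U$. We write $U\triangleright f$ for $\ite{U}{f}{\bot}$.
\item \emph{Hadamard product.} $(f\odot g)(w)=f(w)g(w)$.
\item \emph{Cauchy product.} $(f\cdot g)(w)=f(u)g(v)$ if $w=uv$ is the only factorisation with $u\in\dom(f)$ and $v\in\dom(g)$. It is undefined if there are none or several.
\item \emph{Chained stars.} For an SD-code $L$, an integer $k\geq1$ and $u_1,\dots,u_n\in L$,
\begin{equation}\label{eq:star}
\kstar{k}{L}{f}(u_1\cdots u_n)=f(u_1\cdots u_k)\,f(u_2\cdots u_{k+1})\cdots f(u_{n-k+1}\cdots u_n).
\end{equation}
The product is empty if $n<k$. The reverse star $\krstar{k}{L}{f}$ takes the same terms in the opposite order. Both are undefined outside $L^*$.
\end{itemize}
Nested if-then-else merges finitely many \SDRTE s with disjoint aperiodic domains into one.

\subsection{Diagrams}

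An \emph{interface} is a finite set $X=X^+\uplus X^-$. A \emph{diagram} $d\in\Diag(X,Y)$ has a copy of $X$ on its left and a copy of $Y$ on its right. Its \emph{entries} are $X^+$ on the left and $Y^-$ on the right. Its \emph{exits} are $X^-$ on the left and $Y^+$ on the right. Each entry carries at most one \emph{arc}, which leads to an exit and has a \emph{label} in $\Gamma^*$. An arc is \emph{crossing} if its ends are on opposite sides, and \emph{straight} if it joins the two copies of one element.

To multiply $d\in\Diag(X,Y)$ by $e\in\Diag(Y,Z)$, glue them along $Y$ and follow the unique maximal path from each outer entry. If the path reaches an outer exit, it becomes an arc of $de$, labelled by the concatenation of its labels. If it blocks or loops, the entry gets no arc. The product is associative, since both bracketings of a triple product describe the paths through the three glued diagrams. The unit $1_X$ has a straight arc labelled $\varepsilon$ at every entry.

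The \emph{shape} of a diagram is obtained by erasing the labels. There are finitely many shapes from $X$ to $Y$, and they multiply in the same way. We write $1$ for the shape of $1_X$. The shapes of $d$ and $e$ determine the paths through the glued diagram. So, once these shapes are fixed, \emph{each label of $de$ is a fixed concatenation of labels of $d$ and $e$}.

\subsection{Expressions for diagrams}

\begin{definition}
A partial function $\Phi\colon\Sigma^*\to\Diag(X,Y)$ is \emph{definable} if, for every shape~$s$,
\begin{itemize}
\item the language $\Phi_s=\{w\mid\Phi(w)\text{ has shape }s\}$ is aperiodic, and
\item for every arc $\alpha$ of $s$, the function $\Phi_{s,\alpha}$ with domain $\Phi_s$ that sends $w$ to the label of $\alpha$ in $\Phi(w)$ is denoted by an \SDRTE.
\end{itemize}
\end{definition}

A definable function is always given by automata for the $\Phi_s$ and expressions for the $\Phi_{s,\alpha}$, and all constructions below compute such data. Constant functions and the nowhere defined function are definable.

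\begin{lemma}\label{lem:closure}
Let $\Phi,\Psi$ be definable and let $U,V$ be aperiodic languages. The following functions are definable, provided the interfaces match:
\begin{enumerate}
\item[(a)] $\ite{U}{\Phi}{\Psi}$, and in particular the restriction of $\Phi$ to $U$;
\item[(b)] $w\mapsto\Phi(w)\Psi(w)$;
\item[(c)] $uwv\mapsto\Phi(w)$ for $u\in U$, $w\in\dom(\Phi)$, $v\in V$, if no word has two such factorisations.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The shape is $s$ on $(\Phi_s\cap U)\cup(\Psi_s\setminus U)$, and the labels are $\ite{U}{\Phi_{s,\alpha}}{\Psi_{s,\alpha}}$.
(b) On $\Phi_s\cap\Psi_t$ the shape is $st$, and each label is a fixed Hadamard product of functions $\Phi_{s,\alpha}$ and $\Psi_{t,\beta}$. Restrict it to $\Phi_s\cap\Psi_t$ and merge the finitely many cases $(s,t)$.
(c) The shape is $s$ on $U\Phi_sV$, and the labels are $(U\triangleright\varepsilon)\cdot\Phi_{s,\alpha}\cdot(V\triangleright\varepsilon)$.
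\end{proof}

For $\Phi\colon L^k\to\Diag(X,X)$ we define $\kstar{k}{L}{\Phi}\colon L^*\to\Diag(X,X)$ by formula~\eqref{eq:star}, using the product of diagrams. The empty product is $1_X$.

\section{The Equivalence of SDRTEs and Aperiodic 2DFTs}\label{sec:equiv}

\subsection{From expressions to aperiodic 2DFTs}

Let $\#$ be a fresh letter, called a \emph{marker}.

\begin{lemma}\label{lem:slide}
Given an aperiodic 2DFT $\A$ computing $f$, and $k\geq1$, one can construct an aperiodic 2DFT computing a function $S_f$ such that, for all $n\geq0$ and $u_i\in\Sigma^*$,
\[
S_f(\#u_1\#\cdots\#u_n\#)=f(u_1\cdots u_k)\cdots f(u_{n-k+1}\cdots u_n),
\]
where one side is defined exactly when the other is.
\end{lemma}

\begin{proof}
In its initial state $\iota$, the machine walks right to the next marker and starts a \emph{round} there. The \emph{window} of the round extends from this marker to the $k$-th marker after it. The machine walks to the right end of the window, and accepts if it meets $\rend$ first. Otherwise it walks back and simulates $\A$ on the window, treating its two ends as endmarkers and skipping the markers inside. When $\A$ accepts, the machine returns to the left end and moves one position right in state $\iota$. To recognise the ends of the window, it stores the direction of its last move and which of the $k$ segments between markers it is visiting. This machine computes the required values.

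If $v\in\Sigma^+$, then on $v^n$ the machine either walks straight on or simulates $\A$, so the steps of $v^n$ are eventually constant. Now let $v$ contain a marker, and let $n$ be large. Every configuration whose state is not $\iota$ determines a window containing the head, possibly overflowing $v^n$. The head stays in this window until the next round starts, and that round has its window one marker further right. Hence no run crosses $v^n$ from right to left.

Let $m_i$ be the first marker in the $i$-th copy of $v$. Let $e(n)$ be the state, if any, in which the run starting a round at $m_1$ leaves $v^n$ on the right. Any run crossing $v^n$ from left to right starts a round at $m_2$, after a prefix that does not depend on $n$, and it never moves left of $m_2$ afterwards. So the crossing steps of $v^n$ lead from a fixed set of states to $e(n-1)$. By the same observation, either $e(n)$ is undefined for all large $n$, or $e(n)=e(n-1)$ for all large $n$. The crossing steps are thus eventually constant.
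\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We use induction on the expression. The atoms need one state. Let $f,g$ be aperiodic functions, and let $\rev$ denote word reversal.

For $f\odot g$, run the machine for $f$, rewind, and run the machine for $g$. For $\ite{U}{f}{g}$, run the minimal automaton of $U$, rewind, and run the selected machine. For $f\circ\rev$, walk to the right end, run the mirror image of the machine for $f$, and walk right again. In each case control passes between components only on endmarkers. The steps of a word are then those of the components, so the machine is aperiodic. With Theorem~\ref{thm:CD}, we may therefore precompose aperiodic functions with $\rev$ and with aperiodic one-way functions.

For $U$ aperiodic, let $s_U$ copy its input and insert $\#$ after every prefix that belongs to $U$, including the empty prefix. Let $t_U$ copy a marked word, keeping a marker only if the letters of $\Sigma$ before it form a word of $U$. Both are aperiodic one-way functions, computed by running the minimal automaton of $U$. So are the maps $\ell(u\#v)=u$ and $r(u\#v)=v$ with domain $\Sigma^*\#\Sigma^*$. Now
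\begin{align*}
f\cdot g&=\big((f\circ\ell)\odot(g\circ r)\big)\circ\rev\circ t_{\rev(\dom(g))}\circ\rev\circ s_{\dom(f)},\\
\kstar{k}{L}{f}&=L^*\triangleright(S_f\circ s_{L^*}),\\
\krstar{k}{L}{f}&=L^*\triangleright(S_{f\circ\rev}\circ\rev\circ s_{L^*}).
\end{align*}
In the first line, the four rightmost functions mark exactly the factorisations in $\dom(f)\dom(g)$, and $\ell,r$ require that there be exactly one. In the other two lines, $L^*$ is aperiodic by Lemma~\ref{lem:codes}, and $s_{L^*}$ sends a word with blocks $u_1,\dots,u_n$ to $\#u_1\#\cdots\#u_n\#$. All three functions are therefore aperiodic.
\end{proof}

\subsection{From aperiodic 2DFTs to expressions}

\subsubsection{Splitting a diagram}

\begin{lemma}\label{lem:split}
Let $c\neq1$ be a shape from $X$ to $X$ whose powers are eventually constant. There are an interface $Y$ with $|Y|<|X|$ and shapes $c'$ from $X$ to $Y$ and $c''$ from $Y$ to $X$ such that every diagram $d$ of shape $c$ factors as $d=d'd''$, with $d'$ of shape $c'$ and $d''$ of shape $c''$. Each arc of $d'$ or $d''$ carries either $\varepsilon$ or the label of an arc of $d$, by a rule that depends only on $c$.
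\end{lemma}

\begin{proof}
Let $Y^+\subseteq X^+$ and $Y^-\subseteq X^-$ be the sets of exits reached by crossing arcs of $c$. Suppose $Y=X$. Then the crossing arcs reach all $|X|$ exits from the $|X|$ entries, so $c$ is a permutation of $X^+$ together with a permutation of $X^-$. It is invertible, and $c^n=c^{n+1}$ gives $c=1$. Hence $|Y|<|X|$.

Let $d'$ consist of the labelled arcs of $d$ that start on the left, plus a straight arc labelled $\varepsilon$ for each element of $Y^-$. Let $d''$ consist of the labelled arcs of $d$ that start on the right, plus a straight arc labelled $\varepsilon$ for each element of $Y^+$. A path through $d'd''$ is an arc of $d$, followed by one of the added arcs if it is crossing. Thus $d'd''=d$.
\end{proof}

\begin{example}
We adapt the running example of~\cite{CD15}. Let $X^+=\{1,3\}$ and $X^-=\{2\}$. Let $e$ have straight arcs at $1,2,3$, labelled $a,b,\varepsilon$ respectively. Let $d$ have three arcs labelled $\varepsilon$: the arc $1\to2$ on the left, the arc $2\to3$ on the right, and the crossing arc $3\to1$. A path through $d\,e^m d\,e^nd\cdots$ traverses each group of $e$'s three times. Splitting $d$ gives $Y=\{1\}$, and $d''e^md'$ is a single straight arc labelled $a^mb^m$. After regrouping, the zigzag has become a plain concatenation.
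\end{example}

\subsubsection{Chained stars of diagrams}

\begin{proposition}\label{prop:star}
Let $L$ be an SD-code, let $k\geq1$, and let $\Phi$ be definable with domain $L^k$ and values in $\Diag(X,X)$. Assume that the shape of $\Phi(u_1\cdots u_k)$ depends only on the last block $u_k$, and write it $\tau(u_k)$. If $\tau(L)$ generates an aperiodic monoid $M$, then $P=\kstar{k}{L}{\Phi}$ is definable.
\end{proposition}

\begin{proof}
The proof is by lexicographic induction on the pair $(|X|,\,|\tau(L)\setminus\{1\}|)$, for all $L$, $k$ and $\Phi$ at once.

Suppose first that $\tau(L)\subseteq\{1\}$, which includes the case $X=\emptyset$. Then $P$ has shape $1$ on all of $L^*$. The label of an arc $\alpha$ is $\kstar{k}{L}{\Phi_{1,\alpha}}$ if $\alpha$ points right, and $\krstar{k}{L}{\Phi_{1,\alpha}}$ if it points left. So $P$ is definable.

Otherwise, choose $c\in\tau(L)\setminus\{1\}$ and put
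\[
B=\tau^{-1}(c),\qquad A=L\setminus B,\qquad K=A^*B.
\]
The language $B$ is aperiodic, being the left quotient of $\Phi_c$ by any word of $L^{k-1}$. By Lemma~\ref{lem:codes}, $A^*$ is aperiodic and $K$ is an SD-code. Apply Lemma~\ref{lem:split} to $c$, obtaining $Y,c',c''$. In the rest of the proof, with or without indices,
\[
x\in L^{k-1},\qquad y\in A^*,\qquad b\in B,\qquad z\in L^*.
\]
Every factorisation written below can be read off from the sequence of $L$-blocks. It is therefore unique, as Lemma~\ref{lem:closure}(c) requires.

\medskip\noindent\emph{Removing the shape $c$.}
Let $\Phi^0$ equal $1_X$ on $L^{k-1}B$ and $\Phi$ on $L^{k-1}A$. It is definable, its shapes lie in $M$, and it has one fewer shape different from $1$. By induction, $P^0=\kstar{k}{L}{\Phi^0}$ is definable.

\medskip\noindent\emph{Passing to the interface $Y$.}
By Lemma~\ref{lem:split}, the functions $xb\mapsto\Phi(xb)'$ and $xb\mapsto\Phi(xb)''$ are definable. By Lemma~\ref{lem:closure}(b) and~(c), so are
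\begin{align*}
H(zxb)&=\Phi(xb)'&&\in\Diag(X,Y),\\
T(zxby)&=\Phi(xb)''\,P^0(xby)&&\in\Diag(Y,X),\\
\Psi(wb)&=T(w)\,H(wb)\quad\text{for }w\in\dom(T)&&\in\Diag(Y,Y).
\end{align*}
Since $\Phi^0(xb)=1_X$, the diagram $T(w)$ is the part of the product $P(w)$ that begins in the middle of its last term of shape $c$. Likewise, $\Psi(wb)$ is the part of $P(wb)$ between the middles of its last two terms of shape $c$.

The value of $\Psi$ ignores all blocks lying more than $k-1$ places before the second-to-last block in $B$. Every word of $K^k$ lies in $L^*L^{k-1}B$. Hence $\Psi$ is defined on $K^{k+1}$, and
\begin{equation}\label{eq:local}
\Psi(zv)=\Psi(v)\qquad\text{for all }v\in K^{k+1}.
\end{equation}
Extend $\tau$ multiplicatively to $L^*$. If $yb$ is the last $K$-block of $v\in K^{k+1}$, then $\Psi(v)$ has shape $c''\tau(y)c'$, which depends only on that block. As $c'c''=c$, every nonempty product of such shapes has the form $c''sc'$ with $s\in M$. Its powers
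\[
(c''sc')^{n+1}=c''(sc)^nsc'
\]
are eventually constant. So these shapes generate an aperiodic monoid. Since $|Y|<|X|$, the induction hypothesis applies to the restriction of $\Psi$ to $K^{k+1}$, and $R=\kstar{(k+1)}{K}{\Psi}$ is definable.

\medskip\noindent\emph{Regrouping the product.}
Outside $W=L^{k-1}K^+A^*$, no term of $P$ has shape $c$, so $P$ and $P^0$ agree. By Lemma~\ref{lem:closure}(a), it remains to define $P$ on $W$. Write $w\in W$ as
\[
w=x\,v_1\cdots v_m\,y,\qquad m\geq1,\quad v_j=y_jb_j\in K,
\]
and put $w_j=xv_1\cdots v_j$. The product $P(w)$ has exactly $m$ terms of shape $c$. Splitting each of them and regrouping gives
\[
P(w)=P^0(xy_1)\;H(w_1)\;\Psi(w_2)\cdots\Psi(w_m)\;T(w).
\]
By~\eqref{eq:local}, the terms $\Psi(w_j)$ with $j>k$ multiply to $R(v_1\cdots v_m)$. Reading $\Psi(w_j)$ as $1_Y$ when $j>m$, we obtain
\begin{equation}\label{eq:final}
P(w)=P^0(xy_1)\;H(w_1)\;\Psi(w_2)\cdots\Psi(w_k)\;R(v_1\cdots v_m)\;T(w).
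\end{equation}
The number of terms no longer depends on $w$. We know that $T$ is definable. Each of the other terms is a definable function of $w\in W$ by Lemma~\ref{lem:closure}(a) and~(c), using the following factorisations:
\[
(L^{k-1}A^*)\cdot(BL^*)\ \text{ for }P^0,\qquad
(L^{k-1}K^j)\cdot L^*\ \text{ for }H(w_1)\text{ and }\Psi(w_j),\qquad
L^{k-1}\cdot K^*\cdot A^*\ \text{ for }R.
\]
Lemma~\ref{lem:closure}(b), applied to~\eqref{eq:final}, shows that $P$ is definable.
\end{proof}

\subsubsection{Computing the expression}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\A=(Q,\Sigma,\Gamma,\delta,\gamma,q_0,F)$ be aperiodic. Put $X^+=Q\times\{+1\}$ and $X^-=Q\times\{-1\}$. For $a\in\Sigma\uplus\{\lend,\rend\}$, define $D(a)\in\Diag(X,X)$ as follows. Each transition $\delta(p,a)=(q,e)$ gives two arcs labelled $\gamma(p,a)$, from the entries $(p,+1)$ and $(p,-1)$ to the exit $(q,e)$.

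Extend $D$ multiplicatively to words. Paths through the glued diagrams are runs of $\A$, so the arcs of $D(w)$ are the steps of $w$, labelled by their outputs. The shapes of the $D(a)$ with $a\in\Sigma$ thus generate the transition monoid, which is aperiodic. The restriction of $D$ to the SD-code $\Sigma$ is definable, because its domain is finite. By Proposition~\ref{prop:star} with $L=\Sigma$ and $k=1$, the function $D$ is definable on $\Sigma^*$.

Let $E$ be $D(\rend)$ with a straight arc labelled $\varepsilon$ added at the entry $(q,+1)$ for each $q\in F$. These entries had no arc before. By Lemma~\ref{lem:closure}(b), the function $w\mapsto D(\lend)D(w)E$ is definable. The path from its entry $(q_0,+1)$ follows the run of $\A$ on $\lend w\rend$, and it can reach an exit only through an added arc. So this entry has an arc exactly when $\A$ accepts $w$, and the label is then the output of $\A$. Merging the expressions for this label over the finitely many shapes gives an \SDRTE{} equivalent to $\A$.
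\end{proof}

\section{Conclusion}

The recursion in Proposition~\ref{prop:star} starts with $k+|X|=2|Q|+1$ and never increases this sum. It writes a chained star only when $X\neq\emptyset$. Hence the expression for an aperiodic 2DFT with state set $Q$ uses only $k$-chained stars with $k\leq2|Q|$. Dartois, Gastin and Krishna~\cite{DGK21} conjecture that chains of unbounded length are needed as the transducer varies. Our proof shows where long chains arise, but does not settle that conjecture.

\end{document}
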